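\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\begin{document}

\baselineskip=18pt

\newcommand{\psp}{\vspace{0.4cm}}
\newcommand{\pse}{\vspace{0.2cm}}
\newcommand{\ptl}{\partial}
\newcommand{\dlt}{\delta}
\newcommand{\sgm}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\Lm}{\Lambda}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\T}{{\cal T}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\bw}{{\textstyle\bigwedge}^2W}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\Der}{\operatorname{Der}}

\begin{center}{\Large \bf Simplicity of Generalized Lie Algebras of Cartan}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}{\Large \bf Type in Arbitrary Rank and Characteristic}\end{center}

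\vspace{0.3cm}

\begin{center}{\Large \bf Abstract}\end{center}

{\small We decide the simplicity of the derived Lie algebras of types S, H and K over an arbitrary differentially simple commutative algebra. The field is arbitrary, the rank may be infinite, and the derivations need not commute or be locally finite. The only exceptions occur in characteristic 2 and rank at most 2, and we determine them exactly. For type S in rank at least 3, we also describe the ideals when the commutative algebra is not differentially simple. Our results extend those of Xu, of Bergen and Passman, and of Alahmadi and Alsulami.}

\section{Introduction}

Many simple Lie algebras arise by replacing the polynomial algebra in Cartan's four series with another commutative algebra. Osborn [O] did this with group algebras and polynomial algebras in characteristic 0. Xu [X1] allowed each basic derivation to be the sum of a grading operator and a down-grading operator, and proved the simplicity of the resulting algebras of types W, S, H and K. The later development of these families is surveyed in [X2]. The proofs for types S, H and K in [X1] work with leading terms in a monomial basis, so they are tied to semigroup algebras.

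For type W no such basis is needed. By the work of Jordan [J] and Passman [P], differential simplicity of the commutative algebra suffices, apart from one case in characteristic 2. For type S, Bergen and Passman [BP] studied a commutative algebra with a space of commuting derivations, and obtained sufficient conditions for simplicity under further hypotheses on the derivations. For type H, Alahmadi and Alsulami [AA] proved that the derived Lie algebra of a simple Poisson algebra of characteristic 0 is simple modulo the center. For finite-dimensional commutative algebras, the results of Kac and Skryabin give simplicity outside some cases in characteristic 2 (cf. [S1], [PS]; see [BE] for the graded algebras in characteristic 2). Skryabin also developed the Cartan series over commutative rings, starting from a finitely generated projective module of derivations and a differential form. We claim no novelty for the instances of our theorems that are covered by these works.

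In this paper we remove all the finiteness conditions and all the restrictions on the characteristic. Let $A$ be a commutative algebra, and let $W\neq 0$ be an $A$-module and Lie algebra of derivations of $A$ that preserves no nonzero proper ideal. Such a $W$ has a rank $n\leq\infty$ (cf. Section 2). Call a derivation $X$ {\it exceptional} if
$$X^2=0\quad\mbox{and}\quad X(x)=1\;\;\mbox{for some}\;\;x\in A.\eqno(1.1)$$
Our main results are as follows.
\pse

{\it Type} S (Theorems 3.2 and 3.3). Let $S$ be the kernel of any divergence on $W$, and let $E\subset S$ be the ideal of exact elements. If $n\geq 3$, then $[S,S]=E$ is simple, in every characteristic. If $n=2$, then $[E,E]$ fails to be simple exactly when the characteristic is 2 and $E$ contains an exceptional derivation.
\pse

{\it Types} H {\it and} K (Theorem 4.2). Let $B$ be an invertible $A$-module with a Jacobi bracket whose Hamiltonian derivations span $W$. Then $[B,B]$ modulo the center fails to be simple exactly when the characteristic is 2, $n\leq 2$ and some Hamiltonian derivation is exceptional.
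\pse

Under a nondegeneracy condition, differential simplicity is also necessary (Theorem 3.2 and Remark 4.7). In particular, in the setting of [BP] with at least three independent derivations, nothing beyond differential simplicity is required. We do not treat superalgebras or non-alternating brackets.

The proofs rest on one device. A double bracket with an element of an ideal is a bidifferential operator in the other two arguments. Moving functions from one argument to the other, enough times, produces an $A$-linear expression that can be analyzed locally. Devices of this kind were used in representation theory by Skryabin [S2], and by Billig and Futorny [BF] under the name of differentiators.

Below, $\F$ is any field and $A$ is a commutative associative $\F$-algebra with $1\neq 0$. We write $\Omega$ for the module of K\"ahler differentials of $A$ over $\F$, and $\p$ for a maximal ideal of $A$. Inclusions between $A$-submodules will be checked after localizing at each $\p$. Simple Lie algebras are nonabelian by convention.

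Sections 2, 3 and 4 treat type W, type S, and types H and K, respectively. Section 5 settles rank 2 in characteristic 2.

\section{Algebras of Type W}

This section contains our tools and the result for type W.
\psp

{\bf Definition 2.1}. A {\it Lie algebra of Witt type} is an $A$-submodule $W$ of $\Der_{\F}A$ closed under the bracket. An ideal $J$ of $A$ is {\it stable} if $W(J)\subset J$, and $A$ is $W$-{\it simple} if $0$ and $A$ are the only stable ideals.
\psp

Let $I_r$ be the ideal generated by the determinants $\det(Y_i(c_j))_{i,j=1}^r$ with $Y_i\in W$ and $c_j\in A$. It is stable, because $Y(Y_i(c_j))=[Y,Y_i](c_j)+Y_i(Y(c_j))$. The {\it rank} of $W$ is $n=\sup\{r\mid I_r\neq 0\}$.

An $r$-{\it frame} at $\p$ consists of $Y_1,\ldots,Y_r\in W_{\p}$ and $\xi_1,\ldots,\xi_r\in\Omega_{\p}$ with $\xi_i(Y_j)=\dlt_{ij}$. It gives decompositions
$$W_{\p}=\bigoplus_{i=1}^rA_{\p}Y_i\oplus W',\qquad\Omega_{\p}=\bigoplus_{i=1}^rA_{\p}\xi_i\oplus\Omega',\eqno(2.1)$$
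where $W'$ is the annihilator of the $\xi_i$ and $\Omega'$ is the annihilator of the $Y_i$. If $I_r=A$, the pairing of $W$ with $\Omega$ has rank at least $r$ modulo each $\p$. Hence $r$-frames exist at each $\p$, and every shorter frame extends to an $r$-frame.
\psp

{\bf Lemma 2.2}. {\it Suppose that $W\neq 0$ and $A$ is $W$-simple.}

(a) {\it We have $I_r=A$ for each integer $r\leq n$. The constants $K=\{a\in A\mid W(a)=0\}$ form a field, and each map $A\rightarrow A_{\p}$ is injective.}

(b) {\it If $n<\infty$, then $W$ is finitely generated projective of rank $n$.}

(c) {\it If $\ch\F=p>0$, then $A$ is local. If also $n<\infty$, then $W$ has a basis of commuting derivations $\ptl_1,\ldots,\ptl_n$ with $\ptl_i(x_j)=\dlt_{ij}$ for some $x_j\in A$.}
\psp

{\it Proof}. The ideals $I_r$, and $aA$ for $a\in K$, are stable. So is the kernel of $A\rightarrow A_{\p}$, since $sa=0$ implies $s^2Y(a)=0$. This gives (a).

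Let $n<\infty$ and $d=\det(Y_i(c_j))_{i,j=1}^n$. Expanding the vanishing determinants of order $n+1$, we get $dW\subset\sum_iAY_i$. So $W$ becomes free on the $Y_i$ when $d$ is inverted. Finitely many such $d$ generate $A$, and (b) follows.

In characteristic $p$ we have $a^p\in K$, so each $a$ is invertible or nilpotent. Thus $A$ is local and some $d$ is invertible. Take $x_j=c_j$ and the dual basis $\ptl_i$. The brackets $[\ptl_i,\ptl_j]$ lie in $W$ and kill all the $x_k$, so they vanish.$\qquad\Box$
\psp

Let $\mu:M_1\times M_2\rightarrow M_3$ be a biadditive map of $A$-modules. For $c\in A$, define the {\it difference}
$$(\Delta_c\mu)(\al,\be)=\mu(c\al,\be)-\mu(\al,c\be).\eqno(2.2)$$
The operators $\Delta_c$ commute. If $\mu$ takes values in an additive subgroup, then so do its differences. We say that $\mu$ has {\it order} $r$ if all its $r$-fold differences are $A$-bilinear; its $(r+1)$-fold differences then vanish. An additive map $T$ of $A$-modules has {\it first order} if $T^c=Tc-cT$ is $A$-linear for each $c\in A$.
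\psp

{\bf Lemma 2.3}. {\it Let $\mu$ have order $r$, and let $T_1,T_2$ have first order. For $\Phi(\al,\be)=\mu(T_1\al,T_2\be)$, we have}
$$(\Delta_{c_1}\cdots\Delta_{c_{r+2}}\Phi)(\al,\be)=-\sum_{i\neq j}\Big(\prod_{k\neq i,j}\Delta_{c_k}\,\mu\Big)(T_1^{c_i}\al,T_2^{c_j}\be).\eqno(2.3)$$
{\it Similarly, the $(r+1)$-fold differences of $\mu(T_1\al,\be)$ and $\mu(\al,T_2\be)$ are, respectively,}
$$\sum_i\Big(\prod_{k\neq i}\Delta_{c_k}\,\mu\Big)(T_1^{c_i}\al,\be),\qquad-\sum_j\Big(\prod_{k\neq j}\Delta_{c_k}\,\mu\Big)(\al,T_2^{c_j}\be).$$

{\it Proof}. We iterate the rule
$$(\Delta_c\Phi)(\al,\be)=(\Delta_c\mu)(T_1\al,T_2\be)+\mu(T_1^c\al,T_2\be)-\mu(T_1\al,T_2^c\be).$$
A term survives only if at most $r$ differences fall on $\mu$ and at most one falls on each $T_i$.$\qquad\Box$
\psp

{\bf Lemma 2.4}. {\it Let $T:M_1\rightarrow W$ have first order, with $(T^c\al)(c')=-(T^{c'}\al)(c)$ for all $c,c',\al$. Then $\mu(\al,Y)=[T\al,Y]$ has order 2, and}
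$$(\Delta_c\Delta_{c'}\mu)(\al,Y)=-Y(c)T^{c'}\al-Y(c')T^c\al.\eqno(2.4)$$

{\it Proof}. We have $(\Delta_c\mu)(\al,Y)=[T^c\al,Y]-Y(c)T\al-(T\al)(c)Y$. Applying $\Delta_{c'}$ gives the right side of (2.4) minus $((T^c\al)(c')+(T^{c'}\al)(c))Y$, and this last term is zero.$\qquad\Box$
\psp

The first statement of the next theorem is due to Jordan [J]. We include a proof of the second because it is needed in Section 4.
\psp

{\bf Theorem 2.5}. {\it Suppose that $W\neq 0$ and $A$ is $W$-simple. If $\ch\F\neq 2$ or $n\geq 2$, then $W$ is simple. If $\ch\F=2$ and $n=1$, then $[W,W]$ is simple if and only if $W$ contains no exceptional derivation.}
\psp

{\it Proof of the second statement}. We have $W=A\ptl$ with $\ptl(x)=1$. Write $a'=\ptl(a)$ and identify $W$ with $A$. Then $[a,b]=(ab)'$, and $P=[W,W]=\ptl(A)$. If $a\ptl$ is exceptional, then $a$ is invertible, and applying $a^2\ptl^2+aa'\ptl=0$ to $x$ gives $a'=0$ and then $\ptl^2=0$. So $W$ contains an exceptional derivation exactly when $\ptl^2=0$. In that case $P$ is abelian.

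Let $\ptl^2\neq 0$, and let $V$ be a nonzero ideal of $P$. For $v\in V$ put $\Phi(a,b)=a'(vb')'$, so that $\Phi(a,b)'=[a',[v,b']]$. Since $\ptl^2$ is a derivation,
$$(\Delta_x\Phi)(a,b)=v'(ab)'+vab'',\qquad(\Delta_c\Delta_x\Phi)(a,b)=vc''ab.$$
Hence $\ptl(Avc'')\subset[P,[P,V]]$ for all $c$. The ideals $AV$ and $A\ptl^2(A)$ are nonzero and stable (note that $v'=[1,v]$ and $1\in P$). So both equal $A$, and $P=[P,[P,V]]\subset V$.$\qquad\Box$

\section{Algebras of Type S}

In this section, $W$ is a Lie algebra of Witt type, and $A$ is assumed to be $W$-simple only where we say so.
\psp

{\bf Definition 3.1} (cf. [ES]). A {\it divergence} is an $\F$-linear map $\dv:W\rightarrow A$ such that
$$\dv(aX)=a\dv X+X(a),\qquad\dv[X,Y]=X(\dv Y)-Y(\dv X).\eqno(3.1)$$
Its kernel $S$ is a {\it Lie algebra of Special type}.
\psp

Let $\bw$ be the exterior square over $A$. Denote by $L_X$ the Lie derivative on it, and put $\iota_{\xi}(X\wedge Y)=\xi(X)Y-\xi(Y)X$ and $\iota_c=\iota_{dc}$. The expression
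$$\dlt(X\wedge Y)=[X,Y]+\dv(X)Y-\dv(Y)X\eqno(3.2)$$
is alternating and takes the same value on $(aX,Y)$ and $(X,aY)$. So it defines the usual Koszul operator $\dlt:\bw\rightarrow W$. Direct expansion gives
$$\dlt(c\om)=c\dlt\om+\iota_c\om,\quad L_{cX}\om=cL_X\om-X\wedge\iota_c\om,\quad L_X(c\om)=cL_X\om+X(c)\om,\eqno(3.3)$$
$$\dv\dlt\om=0,\qquad[v,\dlt\om]=\dlt L_v\om\quad\mbox{for}\;\;v\in S.\eqno(3.4)$$
We call the elements of $E=\dlt(\bw)$ {\it exact}. By (3.2) and (3.4), $[S,S]\subset E\subset S$. For a stable ideal $J$, set
$$E_J=\dlt(J\bw),\qquad S_J=\{X\in S\mid X(A)\subset J\}.$$
Both are ideals of $S$, and $E_J\subset S_J$.
\psp

{\bf Theorem 3.2}. {\it Suppose that $I_3=A$. For each subspace $V\subset S$ with $[E,V]\subset V$, there is a unique stable ideal $J$ of $A$ such that}
$$E_J\subset V\subset S_J.\eqno(3.5)$$
{\it The Lie algebra $E$ is simple if and only if $A$ is $W$-simple. In that case $E=[S,S]$, and every nonzero such $V$ contains $E$.}
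\psp

{\it Proof}. Let $J$ be the ideal generated by $V(A)$. Put $M=AV$ and $\tV=[E,[E,V]]\subset V$. At each $\p$ we fix a 3-frame and use (2.1).
\psp

{\it Step 1}. The ideal $J$ is stable, and no other ideal can satisfy (3.5).
\pse

Let $J_1$ be any stable ideal. By (3.3), $AE_{J_1}$ contains $\iota_c(J_1\bw)$ for all $c$. If $\xi_j(U)=0$, then $\iota_{\xi_j}(Y_j\wedge U)=U$. Hence $AE_{J_1}\supset J_1W$, and so $E_{J_1}(A)$ generates $J_1$. This proves uniqueness. Taking $J_1=A$, we also get $AE=W$. Now $X(v(a))=v(X(a))+[X,v](a)$ shows that $J$ is preserved by each $X\in E$, and therefore by $W$.
\psp

{\it Step 2}. $M\supset JW$.
\pse

We have $[E,M]\subset M$. By Lemma 2.4 with $T=\dlt$,
$$\xi(v)\iota_{\xi'}\om+\xi'(v)\iota_{\xi}\om\in M\qquad\mbox{for}\;\;v\in M,\;\xi,\xi'\in\Omega,\;\om\in\bw.$$
Localize, and take $\xi'=\xi_j$ and $\om=Y_j\wedge U$. For $v\in M_{\p}$ we obtain
$$\xi(v)U\in M_{\p}\qquad\mbox{whenever}\;\;\xi(Y_j)=\xi(U)=\xi_j(U)=0\;\;\mbox{for some}\;\;j.\eqno(3.6)$$
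Let $\xi$ be one of $\xi_1,\xi_2,\xi_3$ or an element of $\Omega'$, and put $a=\xi(v)$. Since $\xi$ kills two distinct vectors $Y_j$ and $Y_k$, (3.6) gives $aY_k\in M_{\p}$. Now apply (3.6) with $aY_k$ and $\xi_k$ in place of $v$ and $\xi$. It gives $aU\in M_{\p}$ for $U\in W'$ and for $U=Y_l$ with $l\neq k$. Thus $aW_{\p}\subset M_{\p}$. The elements $a$ generate $J_{\p}$, which proves the claim.
\psp

{\it Step 3}. $E_J\subset\tV$.
\pse

Put $\mu(\om,\eta)=L_{\dlt\om}\eta$. By (3.3),
$$(\Delta_c\mu)(\om,\eta)=L_{\iota_c\om}\eta-\dlt\om\wedge\iota_c\eta-(\dlt\om)(c)\eta.$$
Apply $\Delta_{c'}$. The terms $(\iota_c\om)(c')\eta$ and $(\iota_{c'}\om)(c)\eta$ cancel, leaving
$$(\Delta_c\Delta_{c'}\mu)(\om,\eta)=-\iota_c\om\wedge\iota_{c'}\eta-\iota_{c'}\om\wedge\iota_c\eta.$$
So $\mu$ has order 2. For $v\in V$, let $\Phi(\om,\eta)=\mu(\om,L_v\eta)$. By (3.4),
$$\dlt\Phi(\om,\eta)=[\dlt\om,[v,\dlt\eta]]\in\tV.$$
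By Lemma 2.3, the triple difference of $\Phi$ is
$$\sum_{\sgm\in\mathfrak{S}_3}v(c_{\sgm(1)})\,\iota_{c_{\sgm(2)}}\om\wedge\iota_{c_{\sgm(3)}}\eta.\eqno(3.7)$$
This is $A$-linear in $\om$. Hence it lies in the $A$-submodule $N=\{\theta\in\bw\mid\dlt(A\theta)\subset\tV\}$. By multilinearity, we may replace $v$ in (3.7) by any element of $M$, and the $dc_i$ by any elements of $\Omega$.

Localize, and use $v=aY_1$ with $a\in J$ (Step 2) and the forms $\xi_1,\xi_2,\xi_3$. We get
$$a(\iota_{\xi_2}\om\wedge\iota_{\xi_3}\eta+\iota_{\xi_3}\om\wedge\iota_{\xi_2}\eta)\in N_{\p}.$$
Take $\om=Y_2\wedge U$ and $\eta=Y_3\wedge U'$, where $\xi_2(U)=\xi_3(U)=\xi_3(U')=0$. Then $aU\wedge U'\in N_{\p}$. This covers $W'\wedge W'$, $Y_1\wedge W'$ and $Y_1\wedge Y_2$. Permuting the indices, we obtain $N\supset J\bw$, as claimed.
\psp

Since $V\subset S_J$ by definition, (3.5) holds. If $A$ is $W$-simple and $V\neq 0$, then $J=A$, and $E\subset[E,[E,V]]\subset V$. So $E$ is perfect and simple, and $E=[S,S]$. If instead $J$ is a nonzero proper stable ideal, then $0\neq E_J\neq E$ by Step 1, and $E$ is not simple.$\qquad\Box$
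\psp

If in addition the rank $n$ is finite and $I_n=A$, Theorem 3.2 is a complete classification. Indeed, $W$ is then locally free on an $n$-frame, so $S_J\subset JW$, and $[S_J,E]\subset E_J$ by (3.4). Hence every subspace between $E_J$ and $S_J$ is invariant under $E$.
\psp

{\bf Theorem 3.3}. {\it Suppose that $A$ is $W$-simple and $n=2$. If $\ch\F=2$ and $E$ contains an exceptional derivation, then $[E,E]$ is not simple. In all other cases it is simple.}
\psp

{\it Proof}. We reduce this to Theorem 4.2, whose proof does not use the present section. By Lemma 2.2, $B=\bw$ is invertible and $\bigwedge^3W=0$. So $Y\wedge\iota_c\om=Y(c)\om$. By (3.1) and (3.3), the expression
$$L_Y\om+\dv(Y)\om-Y\wedge\dlt\om$$
is therefore $A$-bilinear in $Y$ and $\om$. By (3.2), it vanishes when $\om=Y\wedge Y'$. Using local bases, we see that it vanishes identically.

Consequently $[\om,\eta]=L_{\dlt\om}\eta=\dlt\om\wedge\dlt\eta$ is alternating. It satisfies the Jacobi identity, because $\dlt[\om,\eta]=[\dlt\om,\dlt\eta]$ and $X\mapsto L_X$ is a representation. By (3.3), $B$ is a Jacobi module (Definition 4.1) with $X_{\om}=\dlt\om$. Moreover $AE=W$, as in Step 1 above. By Lemma 4.3(a), $\ker\dlt$ is the center $Z$ of $B$. Hence $[E,E]\cong[B,B]/([B,B]\cap Z)$, and Theorem 4.2 applies.$\qquad\Box$
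\psp

{\bf Example}. Let ${\cal D}$ be any space of commuting derivations such that $A$ is ${\cal D}$-simple, and let $W=A{\cal D}$. A $K$-basis of $K{\cal D}$ is an $A$-basis of $W$. To see this, take a shortest relation. By ${\cal D}$-simplicity one coefficient can be made equal to 1, and then applying ${\cal D}$ shows that all the coefficients are constants.

Thus $n=\dim_KK{\cal D}$, and $\dv(a\ptl)=\ptl(a)$ for $\ptl\in{\cal D}$ defines a divergence. This is the setting of [BP]. Theorem 3.2 says that $[S,S]$ is simple whenever $3\leq n\leq\infty$.
\psp

{\bf Example}. Let $\ch\F=0$, and take $A,\Gamma,{\cal J}_p$ and $\ptl_1,\ldots,\ptl_n$ from Section 2 of [X1], with $\Gamma$ viewed inside $\F^n$. Then $A$ is $W$-simple for $W=\bigoplus_pA\ptl_p$. For any $\tau\in\F^n$, put
$$\dv\Big(\sum_pa_p\ptl_p\Big)=\sum_p(\ptl_p-\tau_p)(a_p).$$
For $\tau=\vec{\rho}+\vec{\sgm}$, our $E$ is the algebra ${\cal S}$ of Theorem 3.2 in [X1]. If $n\geq 3$, then $E$ is simple for every $\tau$.

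If $n=2$, identify $B$ with $A$. Lemma 4.3(c) and (4.5) below give
$$[B,B]=(\ptl_1-2\tau_1)A+(\ptl_2-2\tau_2)A.$$
This is $A$ if some ${\cal J}_p=\mathbb{N}$. Otherwise it is spanned by the $x^{\al}$ with $\al\neq 2\tau$. The center is $\F x^{\tau}$ if $\tau\in\Gamma$, and is zero if not. So $E$ is simple unless ${\cal J}_1={\cal J}_2=\{0\}$ and $0\neq 2\tau\in\Gamma$. In that case $[E,E]$ is simple of codimension one.

\section{Algebras of Types H and K}

We treat these two types together, using the algebraic form of Kirillov's local Lie algebras [K].
\psp

{\bf Definition 4.1}. A {\it Jacobi module} is an invertible $A$-module $B$ with a Lie bracket over $\F$, such that each $u\in B$ has a {\it Hamiltonian derivation} $X_u\in\Der_{\F}A$ satisfying
$$[u,aw]=a[u,w]+X_u(a)w\qquad\mbox{for}\;\;a\in A,\;w\in B.\eqno(4.1)$$

For $B=A$ these are the Jacobi algebras, and the Poisson algebras are those with $X_1=0$. The Hamiltonian bracket (4.12) and the contact bracket (5.12) of [X1] are of this kind.

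The derivation $X_u$ is unique, and $X_{[u,w]}=[X_u,X_w]$. So $W=AX_B$ is a Lie algebra of Witt type; let $n$ be its rank. Put $P=[B,B]$, and let $Z$ be the center of $B$.
\psp

{\bf Theorem 4.2}. {\it Suppose that $W\neq 0$ and $A$ is $W$-simple. If $\ch\F=2$, $n\leq 2$ and some $X_u$ is exceptional, then $P/(P\cap Z)$ is not simple. In all other cases it is simple. Moreover, if $n=2k+1\geq 3$ and $k+2\neq 0$ in $\F$, then $B$ itself is simple.}
\psp

We start with some formulas that hold in every Jacobi module. Put $\Lm_u^c=X_{cu}-cX_u\in W$ and $\Lm_u(c,c')=\Lm_u^c(c')$. Expanding $[cu,c'w]$ in two ways gives $\Lm_u(c,c')w=-\Lm_w(c',c)u$. So $\Lm_u$ is $A$-linear in $u$. Since $B$ is invertible, it follows that
$$\Lm_u(c,c')w=\Lm_w(c,c')u.\eqno(4.2)$$
Thus $\Lm_u$ is a skew-symmetric biderivation, and it is alternating because $[cu,cu]=0$. We extend $dc\mapsto\Lm_u^c$ linearly to a map $\xi\mapsto\Lm_u^{\xi}$ on $\Omega$.

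If $e\in B$ generates $B_{\p}$, we write $R=X_e$ and $\Lm=\Lm_e$. Then
$$X_{ae}=aR+\Lm^a,\qquad[ae,be]=(\Lm(a,b)+aR(b)-bR(a))e,\eqno(4.3)$$
$$W_{\p}=A_{\p}R+\{\Lm^{\xi}\mid\xi\in\Omega_{\p}\}.\eqno(4.4)$$

Next we parametrize $P$ by an $A$-module. Let $A$ act on $B\otimes_{\F}B$ through the left factor, and put
$$D_c(w\otimes w')=w\otimes cw'-cw\otimes w'.$$
Let $\T$ be the quotient by the images of all $D_cD_{c'}$. On $\T$ the operators $D_c$ are $A$-linear, and $D_{cc'}=cD_{c'}+c'D_c$. So $D_{\xi}$ is defined for $\xi\in\Omega$, and $\T/\sum_cD_c\T=B\otimes_AB$.

Define $\Pi(w\otimes w')=[w,w']$. Then
$$\Pi D_c(w\otimes w')=X_w(c)w'+X_{w'}(c)w,\qquad\Pi^c(w\otimes w')=-X_{w'}(c)w.\eqno(4.5)$$
By (4.2), $\Pi D_cD_{c'}=0$. Thus $\Pi:\T\rightarrow B$ is well defined, has first order, and has image $P$.

The operator $L_u=\ad u\otimes 1+1\otimes\ad u$ satisfies $[L_u,D_c]=D_{X_u(c)}$, so it acts on $\T$. We have $\Pi L_u\gm=[u,\Pi\gm]$ and $L_u^c=X_u(c)$.

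In Lemmas 4.3--4.6, we assume that $A$ is $W$-simple and $n\geq 2$.
\psp

{\bf Lemma 4.3}. (a) {\it If $q\in A$ and $X_{qB}=0$, then $q=0$. Moreover, $Z=\{u\mid X_u=0\}$.}

(b) {\it We have $AX_P=W$, and each nonzero $A$-submodule of $B$ invariant under $\ad P$ equals $B$.}

(c) {\it We have $P=\sum_c\Pi D_c\T$.}
\psp

{\it Proof}. (a) The elements $q$ with $X_{qB}=0$ form a proper ideal, which is stable by (4.1). So it is zero. If $X_u=0$, then $\ad u$ is multiplication by some $q\in A$, and $X_{qw}=[X_u,X_w]=0$ for all $w$. Hence $u\in Z$. The converse follows from (4.1).

(b) Each submodule of $B$ has the form $JB$ for an ideal $J$. If it is invariant under $\ad u$, then $X_u(J)\subset J$. In particular $AP=B$, and the second claim will follow from the first.

The double commutator of the map $\gm\mapsto X_{\Pi\gm}$ with $c$ and $c'$ takes values in $AX_P$. At $\gm=w\otimes w'$ its value is
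$$-X_{w'}(c)\Lm_w^{c'}-X_{w'}(c')\Lm_w^c.\eqno(4.6)$$
So $\xi(Y)\Lm_w^{\xi'}+\xi'(Y)\Lm_w^{\xi}\in AX_P$ for all $Y\in W$ and $\xi,\xi'\in\Omega$. In a 2-frame, take $Y=Y_i$, $\xi'=\xi_i$ and $\xi(Y_i)=0$, for $i=1,2$. This shows that $AX_P$ contains every $\Lm_w^{\xi}$. Hence $u\mapsto X_u$ is $A$-linear modulo $AX_P$. The induced map kills $P$, so it kills $AP=B$.

(c) The right side $P_0$ is an ideal of $B$, since $[L_u,D_c]=D_{X_u(c)}$. By (4.5),
$$\Pi D_c(aw\otimes w')-a\Pi D_c(w\otimes w')=\Lm_w(a,c)w'.$$
By (4.4) and $n\geq 2$, the $\Lm_w$ are not all zero. So $P_0\neq 0$, and $AP_0=B$. The map $B\otimes_AB\rightarrow P/P_0$ induced by $\Pi$ is onto and kills $p\otimes w$ for $p\in P_0$. These tensors span $B\otimes_AB$ additively, so $P=P_0$.$\qquad\Box$
\psp

Let $V$ be an ideal of $P$ with $V\not\subset Z$. Set
$$M=AX_V,\qquad\tV=[P,[P,V]],\qquad N=\{\xi\in\Omega\mid\Pi D_{\xi}\T\subset\tV\}.$$
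Then $N$ is an $A$-submodule of $\Omega$. If $N=\Omega$, then $P=\tV\subset V$ by Lemma 4.3(c). Note that $P\not\subset Z$ by Lemma 4.3(b). So to prove that $P/(P\cap Z)$ is simple, it suffices to show that $N=\Omega$ for every such $V$.
\psp

{\bf Lemma 4.4}. {\it If $U_1,U_2,U_3\in W$, at least one of them lies in $M$, and $\eta_1,\ldots,\eta_4\in\Omega$, then}
$$\sum_{\sgm\in\mathfrak{S}_4}\eta_{\sgm(1)}(U_1)\,\eta_{\sgm(2)}(U_2)\,\eta_{\sgm(3)}(U_3)\,\eta_{\sgm(4)}\in N.\eqno(4.7)$$

{\it Proof}. Put $\mu(u,\gm)=L_u\gm$. From $[cu,w]=c[u,w]-X_w(c)u$ we get
$$(\Delta_c\mu)(u,w\otimes w')=D_c(w\otimes[u,w'])-X_w(c)u\otimes w'-w\otimes X_{w'}(c)u-X_u(c)w\otimes w'.$$
Under $\Delta_{c'}$, these four terms become, respectively,
$$-X_{w'}(c')D_c(w\otimes u),\quad\Lm_w(c',c)u\otimes w',\quad-X_{w'}(c)D_{c'}(w\otimes u),\quad-\Lm_u(c',c)w\otimes w'.$$
The second and fourth cancel by (4.2). The sum of the other two is $A$-bilinear, so $\mu$ has order 2.

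For $v\in V$, let $\Phi(\gm,\gm')=\mu(\Pi\gm,L_v\gm')$. Then
$$\Pi\Phi(\gm,\gm')=[\Pi\gm,[v,\Pi\gm']]\in\tV.$$
By (2.3) and (4.5), the fourfold difference of $\Phi$ at $\gm=u\otimes u'$, $\gm'=w\otimes w'$ is
$$-\sum_{\sgm\in\mathfrak{S}_4}X_v(c_{\sgm(1)})\,X_{u'}(c_{\sgm(2)})\,X_{w'}(c_{\sgm(3)})\,D_{c_{\sgm(4)}}(w\otimes u).$$
The tensors $w\otimes u$ span $\T$. So (4.7) holds for $X_v,X_{u'},X_{w'}$ and $\eta_i=dc_i$. The general case follows by multilinearity and symmetry.$\qquad\Box$
\psp

{\bf Lemma 4.5}. {\it At each $\p$ there is a frame with $Y_1\in M_{\p}$. If $n\geq 3$, there is a frame with $Y_1,Y_2\in M_{\p}$.}
\psp

{\it Proof}. The ideal generated by $X_V(A)$ is nonzero and is preserved by $X_P$. By Lemma 4.3(b) it equals $A$, which gives the first claim.

Let $n\geq 3$, and extend to a 3-frame with $Y_1\in M_{\p}$. The map $(\gm,Y)\mapsto[X_{\Pi\gm},Y]$ sends $\T\times M$ into $M$. By Lemmas 2.3 and 2.4, its triple difference at $(w\otimes w',Y)$ is
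$$\sum_{\sgm\in\mathfrak{S}_3}X_{w'}(c_{\sgm(1)})\,Y(c_{\sgm(2)})\,\Lm_w^{c_{\sgm(3)}}.$$
By multilinearity, we may replace $X_{w'}$ by $Y_j$ with $j\in\{2,3\}$, $Y$ by $Y_1$, and the $dc_i$ by $\xi_1,\xi_j,\xi$, where $\xi(Y_1)=\xi(Y_j)=0$. We get $\Lm_w^{\xi}\in M_{\p}$. Hence $\Lm_w^{\xi}\in M_{\p}$ whenever $\xi(Y_1)=0$.

Since $AV=B$, some $e\in V$ generates $B_{\p}$, and then $X_e\in M$. By (4.4), $W_{\p}=M_{\p}+A_{\p}\Lm_e^{\xi_1}$. So the pairing of $M$ with $\Omega$ has rank at least 2 modulo $\p$.$\qquad\Box$
\psp

{\bf Lemma 4.6}. {\it If $n=2k+1$, then $Z=0$. If also $k+2\neq 0$ in $\F$, then $P=B$.}
\psp

{\it Proof}. Fix $\p$ and $e$ as in (4.3). We view $\Lm$ as an alternating form on the dual of the free module $W_{\p}$. By (4.4), its rank modulo $\p$ is $2k$. Hence there is a basis $R,U_1,U_1',\ldots,U_k,U_k'$ of $W_{\p}$ with $\Lm=\sum_jU_j\wedge U_j'$. Let $H$ be the span of the $U_j$ and $U_j'$.

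Clearing denominators, choose $\al=\sum_ia_idc_i\in\Omega$ with $\al(H)=0$ and $s=\al(R)\notin\p$. Suppose that $u\in Z$, and write $tu=ae$ with $t\notin\p$. Then $X_{ae}=\Lm_u^t\in H$. Applying $\al$ gives $sa=0$, so $u=0$ by Lemma 2.2(a).

From (4.3) and $X_{[u,w]}=[X_u,X_w]$ we get first $[R,\Lm^b]=\Lm^{R(b)}$, and then
$$[\Lm^a,\Lm^b]\equiv-\Lm(a,b)R\pmod H.$$
Thus $d\al(\Lm^a,\Lm^b)=-\al([\Lm^a,\Lm^b])=s\Lm(a,b)$. By bilinearity, $d\al(U_j,U_j')=s$. Therefore
$$\sum_i\Lm(a_i,c_i)=\sum_jd\al(U_j,U_j')=ks.$$
Since $\al(\Lm^a)=0$, (4.5) gives
$$\Pi D_{\al}(ae\otimes e)=\Big(\sum_i\Lm(aa_i,c_i)+2a\al(R)\Big)e=(k+2)sae\qquad\mbox{for all}\;\;a\in A.$$
If $k+2\neq 0$, the largest $A$-submodule of $B$ contained in $P$ thus contains a generator of $B_{\p}$ for every $\p$. So it equals $B$.$\qquad\Box$
\psp

{\it Proof of Theorem 4.2}. The last statement follows from the others and Lemma 4.6. For the rest we distinguish five cases. In Cases 2--4 we work at a fixed $\p$, with a frame given by Lemma 4.5 and extended as needed.
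\pse

{\it Case 1}. $n=1$.

Each $\Lm_u$ is an alternating form on a module of rank one, so it vanishes. Thus $u\mapsto X_u$ is an $A$-linear surjection $B\rightarrow W$ of invertible modules. It is therefore an isomorphism of Lie algebras, and Theorem 2.5 applies.
\pse

{\it Case 2}. $n\geq 2$ and $\ch\F\neq 2$.

Use a 2-frame. In (4.7), take the vectors $Y_1,Y_1,Y_2$ and the forms $\xi_1,\xi_1,\xi_2,\xi$ with $\xi(Y_1)=0$. The result is $2\xi+2\xi(Y_2)\xi_2$, so $N_{\p}$ contains $\Omega'$ and $\xi_2$. The vectors $Y_1,Y_2,Y_2$ and the forms $\xi_1,\xi_1,\xi_2,\xi_2$ give $4\xi_1$. Hence $N=\Omega$.
\pse

{\it Case 3}. $n\geq 4$ and $\ch\F=2$.

Use a 4-frame with $Y_1,Y_2\in M_{\p}$. Any three of its vectors $Y_i,Y_j,Y_l$ include an element of $M_{\p}$. Apply (4.7) to them and to $\xi_i,\xi_j,\xi_l,\xi$, where $\xi$ kills all three vectors. The result is $\xi$. Such forms span $\Omega_{\p}$, so $N=\Omega$.
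\pse

{\it Case 4}. $n=3$ and $\ch\F=2$.

By Lemma 4.6, $P=B$. So for $v\in V$, the map $\Phi(u,w)=u\otimes[v,w]\in\T$ satisfies $\Pi\Phi(u,w)\in\tV$. The map $(u,w)\mapsto u\otimes w$ has order 1, with difference $-D_c(u\otimes w)$. By Lemma 2.3,
$$(\Delta_c\Delta_{c'}\Phi)(u,w)=(X_v(c)D_{c'}+X_v(c')D_c)(u\otimes w).$$
Thus $\xi'(Y)\xi+\xi(Y)\xi'\in N$ for $Y\in M$. Taking $Y=Y_i$ and $\xi'=\xi_i$ for $i=1,2$, we see that $N_{\p}$ contains each form killing $Y_1$ or $Y_2$. So $N=\Omega$.
\pse

{\it Case 5}. $n=2$ and $\ch\F=2$.

This is Proposition 5.1 below.$\qquad\Box$
\psp

{\bf Remark 4.7}. If $I_2=A$, then $W$-simplicity is necessary for the simplicity of $P/(P\cap Z)$. Indeed, let $J$ be a stable ideal. Then $V_J=[JB,B]=\Pi(J\T)$ is an ideal of $B$, and $X_{V_J}(A)\subset J$. The argument following (4.6), applied to $J\T$, shows that $AX_{V_J}$ contains every $J\Lm_w^{\xi}$. By (4.4) and $I_2=A$, the values of the $\Lm_w$ generate $A$. So $X_{V_J}(A)$ generates $J$. As $V_A=P$, the image of $V_J$ in $P/(P\cap Z)$ is nonzero and proper whenever $0\neq J\neq A$.

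\section{Algebras of Rank 2 in Characteristic 2}

Here the expression (4.7) vanishes identically, and a finer argument is needed.
\psp

{\bf Proposition 5.1}. {\it Let $B$ be a Jacobi module such that $A$ is $W$-simple, $n=2$ and $\ch\F=2$. Then $P/(P\cap Z)$ is simple if and only if no $X_u$ is exceptional.}
\psp

{\it Proof}. By Lemma 2.2, $A$ is local, and $W$ has a commuting basis $\ptl_1,\ptl_2$ dual to some $x,y\in A$. Let $e$ generate $B$. By (4.4), $\Lm_e(x,y)$ is invertible, so we can rescale $e$ to make it 1. Identify $B$ with $A$. Then (4.3) gives
$$[f,g]=\ptl_1(g\ptl_2f)+\ptl_2(g\ptl_1f)+R(fg)=\det(X_f,X_g),\eqno(5.1)$$
where the determinant is taken in the basis $\ptl_1,\ptl_2$. By (4.5), $\Pi D_c(f\otimes g)=\Lm(fg,c)$. So Lemma 4.3(c) yields
$$P=\ptl_1A+\ptl_2A,\qquad\mbox{and in particular}\qquad 1,x,y\in P.\eqno(5.2)$$
Since $\ad u=X_u+R(u)$ and the characteristic is 2, we also have
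$$(\ad u)^2=X_u^2+q_u\qquad\mbox{for some}\;\;q_u\in A.\eqno(5.3)$$
The square of any derivation of $A$ is again a derivation.
\psp

{\it Step 1}. If some $X_u$ is exceptional, then $P/(P\cap Z)$ is not simple.
\pse

Let $X_u^2=0$ and $X_u(z)=1$. For every $w$,
$$X_{q_uw}=[X_u,[X_u,X_w]]=[X_u^2,X_w]=0.$$
By Lemma 4.3(a), $q_u=0$, so $(\ad u)^2=0$. Also $(\ad u)z+z(\ad u)=1$ as operators. Hence $C=\ker\ad u$ equals $[u,B]$, and $C\subset P$.

Since $X_u(z)=1$, (5.1) shows that $X_w\in AX_u$ for $w\in C$. So $C$ is abelian, by (5.1) again. For $g\in B$ and $w\in C$, we get $[u,[g,w]]=[[u,g],w]=0$. Thus $C$ is an abelian ideal, and it contains $u\notin Z$.
\psp

From now on, assume that no $X_u$ is exceptional. Let $V$ be any ideal of $P$ with $V\not\subset Z$.
\psp

{\it Step 2}. The ideal $V$ is not abelian, and $AX_V=W$.
\pse

By Lemma 4.5 and locality, $b=X_v(a)$ is invertible for some $v\in V$ and $a\in A$. Suppose that $V$ is abelian. Then $(\ad v)^2$ kills $P$. Since $1\in P$, (5.3) gives $q_v=0$. So the derivation $X_v^2$ kills $P$, which contains $x$. The identity
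$$f=\ptl_1(xf)+x\ptl_1f\eqno(5.4)$$
then shows that $X_v^2=0$. Hence $X_v(b)=0$ and $X_v(a/b)=1$. So $X_v$ is exceptional, a contradiction.

Thus $A[V,V]$ is nonzero, and it equals $A$ by Lemma 4.3(b). Some $\det(X_f,X_g)$ with $f,g\in V$ is therefore invertible, and $AX_V=W$.
\psp

{\it Step 3}. If $\ptl_1^2=\ptl_2^2=0$, then $P\cap Z=0$ and $P$ is simple.
\pse

By (5.4) and its analogue for $y$, we have $A=K+Kx+Ky+Kxy$. So $P=K\oplus Kx\oplus Ky$ is a three-dimensional Lie algebra over $K$.

Suppose that $P\cap Z\neq 0$. Then $P/(P\cap Z)$ has dimension 1 or 2, so it has a one-dimensional ideal. The preimage of this ideal is abelian and not contained in $Z$, contrary to Step 2. Hence $P\cap Z=0$.

By Step 2, $P$ now has no nonzero abelian ideal. Since Lie algebras of dimension at most 2 are solvable, $P$ is simple over $K$. A nonzero ideal $V$ over $\F$ contains $[P,V]=[P,KV]=P$, so $P$ is simple over $\F$ as well.
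\psp

{\it Step 4}. If $\ptl_1^2\neq 0$ or $\ptl_2^2\neq 0$, then $P=\tV$.
\pse

By symmetry, let $\ptl_1^2\neq 0$. The ideal generated by $\ptl_1^2(A)$ is stable, so $\ptl_1^2(c)$ is invertible for some $c\in A$. Fix $i,j\in\{1,2\}$ and $v\in V$, and write $X_v=v_1\ptl_1+v_2\ptl_2$. By (5.2),
$$\Phi(a,b)=[\ptl_ia,[v,\ptl_jb]]\in\tV.$$
Expand this using (5.1) and $\ad v=X_v+R(v)$. Then remove all derivatives from $b$ by means of the identity $g\ptl_kh=\ptl_k(gh)+(\ptl_kg)h$. We obtain
$$\Phi(a,b)=\sum_{|\nu|\leq 4}\Psi_{\nu}(\ptl^{\nu}(a)b),$$
where $\ptl^{\nu}=\ptl_1^{\nu_1}\ptl_2^{\nu_2}$ and the $\Psi_{\nu}:A\rightarrow A$ are additive. The part with $|\nu|=4$ is
$$\sum_{k=1}^2\Big(\ptl_1\big(v_k\,(\ptl_2\ptl_i\ptl_j\ptl_ka)\,b\big)+\ptl_2\big(v_k\,(\ptl_1\ptl_i\ptl_j\ptl_ka)\,b\big)\Big).$$

Applying $\Delta_c\Delta_y\Delta_x$ replaces each $\ptl^{\nu}$ by the operator $[[[\ptl^{\nu},x],y],c]$. We have $[[\ptl^{\nu},x],y]=\nu_1\nu_2\ptl^{\nu-(1,1)}$, which vanishes unless $\nu_1$ and $\nu_2$ are both odd. So for $|\nu|\leq 4$, the triple commutator is multiplication by an element $\lambda(\nu)\in A$, where
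$$\lambda(3,1)=\ptl_1^2(c),\qquad\lambda(1,3)=\ptl_2^2(c),\qquad\lambda(\nu)=0\;\;\mbox{otherwise}.$$
Write $\lambda_{hijk}$ for the value of $\lambda$ on the exponent of the monomial $\ptl_h\ptl_i\ptl_j\ptl_k$. We have shown that
$$\sum_{k=1}^2\big(\ptl_1(\lambda_{2ijk}v_kf)+\ptl_2(\lambda_{1ijk}v_kf)\big)\in\tV\qquad\mbox{for all}\;\;f\in A.$$
By Step 2, the pairs $(v_1f,v_2f)$ span $A^2$ additively as $v$ and $f$ vary. Hence
$$\ptl_1(\lambda_{2ijk}g)+\ptl_2(\lambda_{1ijk}g)\in\tV\qquad\mbox{for all}\;\;g\in A\;\;\mbox{and all}\;\;i,j,k.$$
The choice $(i,j,k)=(1,1,1)$ gives $\ptl_1(\ptl_1^2(c)g)\in\tV$, and the choice $(1,1,2)$ gives $\ptl_2(\ptl_1^2(c)g)\in\tV$. By (5.2), $P=\tV\subset V$.
\pse

Steps 3 and 4 show that $P/(P\cap Z)$ is simple.$\qquad\Box$
\psp

{\bf Example}. Let $\ch\F=2$ and $A=\F[x,y]/(x^2,y^2)$. For the Poisson bracket with $[x,y]=1$, the derivation $X_y=\ptl_x$ is exceptional, and $P/(P\cap Z)$ is abelian of dimension 2. For the Poisson bracket with $[x,y]=1+xy$, the algebra $P$ has the basis $x,y,1+xy$ and is simple. The two brackets have the same $A$ and the same $W$. So the exception in Theorem 4.2 cannot be expressed in terms of the pair $(A,W)$ alone.

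\vspace{1cm}

\noindent{\Large \bf References}

\begin{description}

\item[{[AA]}] A. Alahmadi and H. Alsulami, Simplicity of Lie algebras of Poisson brackets, arXiv:1905.13571.

\item[{[BP]}] J. Bergen and D. S. Passman, Simple Lie algebras of special type, {\it J. Algebra} {\bf 227} (2000), 45-67.

\item[{[BF]}] Y. Billig and V. Futorny, Classification of irreducible representations of Lie algebra of vector fields on a torus, {\it J. Reine Angew. Math.} {\bf 720} (2016), 199-216.

\item[{[BE]}] T. Brough and B. Eick, Graded Lie algebras of Cartan type in characteristic 2, arXiv:1510.02289.

\item[{[ES]}] P. Etingof and T. Schedler, Coinvariants of Lie algebras of vector fields on algebraic varieties, arXiv:1211.1883.

\item[{[J]}] D. A. Jordan, On the simplicity of Lie algebras of derivations of commutative algebras, {\it J. Algebra} {\bf 228} (2000), 580-585.

\item[{[K]}] A. A. Kirillov, Local Lie algebras, {\it Russian Math. Surveys} {\bf 31} (1976), no. 4, 55-75.

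\item[{[O]}] J. M. Osborn, New simple infinite-dimensional Lie algebras of characteristic 0, {\it J. Algebra} {\bf 185} (1996), 820-835.

\item[{[P]}] D. S. Passman, Simple Lie algebras of Witt type, {\it J. Algebra} {\bf 206} (1998), 682-692.

\item[{[PS]}] A. Premet and H. Strade, Classification of finite dimensional simple Lie algebras in prime characteristics, arXiv:math/0601380.

\item[{[S1]}] S. M. Skryabin, An algebraic approach to the Lie algebras of Cartan type, {\it Comm. Algebra} {\bf 21} (1993), 1229-1336.

\item[{[S2]}] S. M. Skryabin, Independent systems of derivations and Lie algebra representations, in {\it Algebra and Analysis (Kazan, 1994)}, de Gruyter, 1996.

\item[{[X1]}] X. Xu, New generalized simple Lie algebras of Cartan type over a field with characteristic 0, {\it J. Algebra} {\bf 224} (2000), 23-58.

\item[{[X2]}] X. Xu, Nongraded infinite-dimensional simple Lie algebras, arXiv:math/0011264.

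\end{description}
\end{document}
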